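\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\bR}{\mathbf R}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ket}{\mathrm{k\acute{e}t}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{A short proof that semistable families yield\\ polarized log Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fujisawa and Nakayama showed that the cohomology of a projective semistable family over an fs log analytic space is a polarized log Hodge structure. We give a shorter proof, in which the theory of limiting mixed Hodge structures in several variables is replaced by a direct argument.
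\end{abstract}

{\bf Contents}

\medskip

\S\ref{s:mt}. Main theorem

\S\ref{s:pf}. Proof of Theorem \ref{t:main}

\S\ref{s:const}. Proof of Proposition \ref{p:const}

\section*{Introduction}

Every projective, vertical, saturated and log smooth family $X\to S$ is expected to give polarized log Hodge structures on $S$. Kato, Matsubara and Nakayama \cite{KMN} established this for log smooth $S$. Fujisawa and Nakayama did so for $S$ of log rank at most one in \cite{FN1}, and then for semistable families of any log rank in \cite{FN2}.

The passage from \cite{FN1} to \cite{FN2} rests on one statement: over a log point with monodromy logarithms $N_1,\dots,N_r$, the weight filtration of $\sum c_iN_i$ is the same for all real $c_i>0$. An example of Kato \cite[4.5]{FN2} shows that this does not follow formally from the case of rank one. In \cite{FN2}, which has the only proof known to us, it is deduced from the main results of Fujisawa's 45-page paper \cite{F} on a Steenbrink complex $A$ in several variables.

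We keep the reduction of \cite{FN2} and the complex $A$, but we prove the statement directly, using no result of \cite{F} or \cite{FN2}. There are three simplifications.

(1) The subtlest point of \cite{F} is to find a polarization of the $E_1$-term of $A$ compatible with $d_1$. Its Sections 6--8 do this by means of a \v Cech complex, products of filtered complexes and a trace map. We observe that the $E_1$-term is the cohomology of one projective manifold, the disjoint union of the strata of $X$ multiplied by projective spaces. The $N_i$ become hyperplane classes, and $d_1$ becomes, after rescaling, a map plus its transpose. So the ordinary intersection form suffices.

(2) One explicit homotopy compares $A$ with the topological side, monodromy included. This replaces both the comparison with $\omega^{\cdot}_{X/S}$ in \cite{F} and the computation of the Gauss--Manin residues in \cite{FN2}.

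(3) The filtration on $A$ is the monodromy filtration of a perverse sheaf, and hence is real. This replaces the Koszul complexes of \cite{F}.

Several of the ideas are borrowed. The complex $A$ is due to Steenbrink \cite{St} for $r=1$ and to Fujisawa in general. Step (2) is modeled on Beilinson's unipotent nearby cycles \cite{B} and on Steenbrink's forms with coefficients in $\bC[\log t]$; see \cite[Section 5]{AO} for a log version of the latter. The viewpoint in (3) is that of Saito \cite{Sa}; see also Chen \cite{C} in one variable. The Laplacian argument in Lemma \ref{l:lef} is that of Guill\'en and Navarro Aznar \cite{GN}, after Deligne and Saito.

Section \ref{s:mt} contains the statements. Section \ref{s:pf} derives the theorem from the constancy of the weight filtration, and Section \ref{s:const} proves the constancy.

\bigskip

\noindent{\sc Notation and Terminology.}
We follow \cite{KN} and \cite{KU} for log analytic spaces, and \cite[Section 1]{FN1} for polarized log Hodge structures (PLH). We write $\overline M=M/\cO^\times$, and $\tau\colon X^{\log}\to X$ is the canonical proper map. The $\bN^r$-log point is a point with the log structure $\bN^r\oplus\bC^\times$.

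For a nilpotent endomorphism $N$ in an abelian category, $W(N)$ is the unique finite increasing filtration such that $NW_k\subset W_{k-2}$ and $N^k\colon\gr_k\to\gr_{-k}$ is an isomorphism for all $k\ge0$ (\cite[1.6.1]{D2}). For $a\in\bZ^r$ we put $|a|=\sum a_i$, and $1_i$ is the $i$-th unit vector.

\section{Main theorem}\label{s:mt}

\begin{para}
A log smooth morphism $f\colon X\to S$ of fs log analytic spaces is {\it semistable} if the stalks of $\overline M_S$ are free and each $\overline M_{S,f(x)}\to\overline M_{X,x}$ is isomorphic to a product of diagonal maps $\bN\to\bN^k$. Such an $f$ is vertical, exact and saturated.

When $f$ is also projective, we fix a relatively ample line bundle. Through the Lefschetz decomposition it defines a pairing $(\ ,\ )$ on $R^qf^{\log}_*\mathbf Q$ (\cite[Section 2]{FN1}). Lattices are taken modulo torsion.
\end{para}

\begin{thm}[{\cite[Theorem 1.4]{FN2}}]\label{t:main}
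For every projective semistable morphism $f\colon X\to S$ and every integer $q$, the following hold.

$(1)$ $\bigl(R^qf^{\log}_*\bZ,\ (R^qf_{\ket*}\omega^{\cdot\ge p}_{X/S,\ket})_{p},\ (\ ,\ )\bigr)$ is a PLH on $S_{\ket}$.

$(2)$ $\bigl(R^qf^{\log}_*\bZ,\ (R^qf_{*}\omega^{\cdot\ge p}_{X/S})_{p},\ (\ ,\ )\bigr)$ is a nonk\'et PLH on $S$.
\end{thm}

\begin{para}\label{point}
Suppose that $S$ is the $\bN^r$-log point, with $t_1,\dots,t_r\in M_S$ the generators of $\bN^r$. Put $v_i=(2\pi\sqrt{-1})^{-1}\log t_i$, a multivalued section of $\cO_S^{\log}$. The sheaf $R^qf^{\log}_*\bR$ is a unipotent local system on the torus $S^{\log}$ (\cite[Theorem (6.3)]{IKN}). Let $H$ be its stalk at the origin and $N_1,\dots,N_r$ the logarithms of its monodromies. As in \cite{KU}, the signs are such that $\exp(\sum v_iN_i)h$ is single-valued for $h\in H$. Put $N(c)=\sum c_iN_i$.
\end{para}

\begin{prop}\label{p:const}
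If $X$ is projective and semistable over the $\bN^r$-log point, then $W(N(c))$ is independent of $c\in(\bR_{>0})^r$.
\end{prop}

\section{Proof of Theorem \ref{t:main}}\label{s:pf}

In this section we assume Proposition \ref{p:const}.

\begin{para}\label{known}
We take from \cite{FN1} the same facts as \cite{FN2} does. They hold for any projective, vertical, saturated and log smooth $f$.

(a) The triple in (2) commutes with base change, and the triple in (1) is its pullback to $S_{\ket}$. The pullback to $S_{\ket}$ of a nonk\'et PLH is a PLH (\cite[Theorem 2.5 and 1.5]{FN1}).

(b) The triple in (2) is a nonk\'et pre-PLH of weight $q$ with Griffiths transversality at each point. That is, it satisfies every axiom except possibly positivity (\cite[6.7]{FN1}).

(c) It is a nonk\'et PLH if $S$ has log rank at most one (\cite[Corollary 2.7]{FN1}).

We also use two classical facts about a filtration $F$ in the compact dual of a period domain of weight $q$, and commuting real nilpotent infinitesimal isometries $N_i$ with $N_iF^p\subset F^{p-1}$. Recall that $(N_1,\dots,N_r,F)$ {\it generates a nilpotent orbit} if $\exp(\sum\zeta_iN_i)F$ is a polarized Hodge structure whenever all $\operatorname{Im}\zeta_i$ are large.

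(d) If $(N,F)$ generates a nilpotent orbit, then $(W(N)[-q],F)$ is a mixed Hodge structure polarized by $N$ (\cite[Theorem (6.16)]{Sc}).

(e) If $W=W(N(c))$ is independent of $c\in(\bR_{>0})^r$ and $(W[-q],F)$ is a mixed Hodge structure polarized by every such $N(c)$, then $(N_1,\dots,N_r,F)$ generates a nilpotent orbit (\cite[Proposition (4.66)]{CKS}).
\end{para}

\begin{para}
By (a) and (b), only the positivity in (2) remains, and it is a condition at each point of $S$. So let $S$ be the $\bN^r$-log point, where $r\ge1$ by (c). Let $F$ be the filtration of $H_{\bC}$ obtained by specializing all $v_i$ to $0$. Specializing $v_i$ to $\zeta_i$ gives $\exp(\sum\zeta_iN_i)F$. Thus we must show that $(N_1,\dots,N_r,F)$ generates a nilpotent orbit.

Let $W$ be the filtration in Proposition \ref{p:const}. Pull back to the $\bN$-log point by sending every $t_i$ to the generator. By (c) and (d), $(W[-q],F)$ is a mixed Hodge structure polarized by $N(1,\dots,1)$. By (b), each $N(c)$ is an endomorphism of it of type $(-1,-1)$.

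For $k\ge0$ and $a+b=q+k$, consider the kernel of $N(c)^{k+1}$ on the $(a,b)$-component of $\gr^W_kH_{\bC}$. Since $W=W(N(c))$, these kernels have constant dimension, so they form a vector bundle on $(\bR_{>0})^r$. For the same reason, the Hermitian form $(\sqrt{-1})^{a-b}(x,N(c)^k\overline y)$ is nondegenerate on every fiber. It is positive at $c=(1,\dots,1)$, hence everywhere by connectedness. Now (e) applies. \qed
\end{para}

\section{Proof of Proposition \ref{p:const}}\label{s:const}

We may assume that $X$ is connected. Let $n$ be its dimension.

\begin{para}\label{local}
Let $x\in X$. The basis $J$ of $\overline M_{X,x}$ is a disjoint union of nonempty sets $J_1,\dots,J_r$, and it lifts to sections $z_j$ of $M_X$ with $t_i=\prod_{j\in J_i}z_j$. By log smoothness, these and some further functions $z_j$ $(j\notin J)$ identify the germ of $X$ at $x$ with the germ of $\{t_1=\dots=t_r=0\}\subset\bC^{n+r}$ at $0$.

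Let $\omega=\omega_X^{\cdot}$ be the absolute log de Rham complex. Near $x$ it is the exterior algebra over $\cO_X$ on $e_j=\dlog z_j$ $(j\in J)$ and $dz_j$ $(j\notin J)$. Let $\theta_i$ be left multiplication by $\dlog t_i=\sum_{j\in J_i}e_j$.

Let $W_b\subset\omega$ be the $\cO_X$-submodule generated by the products of forms $e_j$ and arbitrary $dz_j$ in which at most $b$ factors are $e_j$'s. Define $W^i_b$ in the same way, counting only the $e_j$ with $j\in J_i$. These are globally defined subcomplexes, because the $z_j$ $(j\in J)$ are unique up to units. They vanish for $b<0$.

A germ in $\cO_{X,x}$ is uniquely a convergent series of monomials divisible by no $t_i$. Sort the monomials by the set $Z$ of those $j\in J$ for which $z_j$ does not occur. This gives a finite decomposition
\begin{equation}\label{e:split}
\omega_x=\bigoplus_Z\omega_Z\qquad(Z\subset J,\quad Z\cap J_i\ne\emptyset\text{ for all }i),
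\end{equation}
stable under $d$ and the $\theta_i$. Since $z_je_j=dz_j$, it is compatible with the filtrations: on $\omega_Z$, the filtration $W$ counts the factors $e_j$ with $j\in Z$, and $W^i$ counts those with $j\in Z\cap J_i$.
\end{para}

\begin{para}
Take variables $u_1,\dots,u_r$ of degree $0$ and put
$$
B=\bigoplus_{a\in\bZ^r}u^a\Bigl(\omega\Big/\sum_iW^i_{a_i}\Bigr),\qquad D=d+\sum_iu_i\theta_i .
$$
As $\theta_i$ raises $W^i$ by one and preserves the other $W^k$, this is a complex of $\bC[u_1,\dots,u_r]$-modules. The {\it Steenbrink complex} $A$ is the subcomplex where all $a_i\ge0$.

On the topological side, let $V$ be the local system $\bR[v_1,\dots,v_r]\subset\cO_S^{\log}$. We use the same letter for its pullback to $X^{\log}$, and put
$$\Psi=R\tau_*V .$$
The operators $\partial_i=\partial/\partial v_i$ act on $V$, and hence on $\Psi$. Put $\kappa=-2\pi\sqrt{-1}$.
\end{para}

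\begin{lem}\label{l:comp}
$(1)$ There is an isomorphism $\coh^q(X,\Psi)\simeq H$ under which $\partial_i$ is $N_i$.

$(2)$ There is an isomorphism $\Psi_{\bC}\simeq A[r]$ in the derived category under which $\partial_i$ is $\kappa u_i$.
\end{lem}

\begin{proof}
(1) The difference operator on polynomials in one variable is surjective, and its kernel consists of the constants. Hence $R\Gamma(S^{\log},V)=\bR$. The map $\exp(\sum v_iN_i)$ identifies $H\otimes V$, where $H$ is regarded as constant, with $R^qf_*^{\log}\bR\otimes V=R^qf^{\log}_*V$. So this sheaf has no higher cohomology, and its global sections are the $\exp(\sum v_iN_i)h$ with $h\in H$. The Leray spectral sequence of $f^{\log}$ gives (1).

(2) For $0\le k\le r$, let $A_k$ be the subquotient of $B$ where $a_1,\dots,a_k\ge0$ and $a_{k+1},\dots,a_r<0$. Thus $A_r=A$.

First we identify $\Psi_{\bC}$ with $A_0$. Since $X$ is locally defined by monomials, the log Poincar\'e lemma \cite[Theorem (3.8)]{KN} says that $\omega^{\log}=\cO_X^{\log}\otimes\omega$ resolves $\bC$ on $X^{\log}$. Also $R\tau_*\cO_X^{\log}=\cO_X$ (\cite[Section 3]{IKN}). The sections $s_i=1\otimes\log t_i+v_i\otimes\kappa$ of $V\otimes_{\bR}\cO_X^{\log}$ are single-valued, and $V\otimes_{\bR}\omega^{\log}=\omega^{\log}[s_1,\dots,s_r]$. Therefore
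$$
\Psi_{\bC}\simeq\Bigl(\omega[s_1,\dots,s_r],\ d+\sum_i\theta_i\,\partial/\partial s_i\Bigr),\qquad \partial_i=\kappa\,\partial/\partial s_i .
$$
Sending $\prod s_i^{b_i}/b_i!$ to $\prod u_i^{-b_i-1}$ identifies this complex with $A_0$, and $\partial/\partial s_i$ with $u_i$.

Next, for $1\le k\le r$, define $B_k$ like $A_k$ but with no condition on $a_k$. We have exact sequences of complexes of $\bC[u_1,\dots,u_r]$-modules
$$0\to A_k\to B_k\to A_{k-1}\to0 .$$
It suffices to show that $B_k$ is acyclic, for then $A_0\simeq A_1[1]\simeq\dots\simeq A_r[r]$.

We check this on each summand of \eqref{e:split}. Choose $j\in Z\cap J_k$, and let $\xi$ be contraction with $z_j\,\partial/\partial z_j$. On $\omega_Z$ we have $d\xi+\xi d=0$, because $z_j$ does not occur in the coefficients. Further, $\theta_i\xi+\xi\theta_i$ is $1$ for $i=k$ and $0$ otherwise. Finally, $\xi$ lowers $W^k$ by one on $\omega_Z$ and preserves the other $W^i$. So $h=u_k^{-1}\xi$ is well defined on this summand of the stalk of $B_k$, and $Dh+hD=1$.
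\end{proof}

\begin{para}\label{strata}
For $m\in\bN^r$, let $Y_m$ be the space of pairs $(x,I)$, where $x\in X$ and $I$ is a subset of the basis $J$ at $x$ with $m_i+1$ elements in each $J_i$. Locally on $X$, it is the disjoint union of the subspaces $Y_I=\{z_j=0\ (j\in I)\}$. So $Y_m$ is a manifold of dimension $n-|m|$. It is projective, since $\pi\colon Y_m\to X$ is finite.

The product $e_I=\bigwedge_{j\in I}e_j$ changes sign with the ordering of $I$. The symbols $\pm e_I$ thus define a real local system $\ep$ of rank one on $Y_m$, with a flat metric for which $e_I$ has length one. It is trivial on a double cover, so classical Hodge theory applies to $\coh^*(Y_m,\ep)$. Put
$$
R_m=\bR[u_1,\dots,u_r]/(u_1^{m_1+1},\dots,u_r^{m_r+1})=\coh^*(\bP^{m_1}\times\dots\times\bP^{m_r},\bR).
$$

Let $L_kA$ and $F^pA$ be the images in $A$ of
$$
\bigoplus_{a\in\bN^r}u^aW_{k+2|a|+r}\qquad\text{and}\qquad\bigoplus_{a\in\bN^r}u^a\omega^{\ge p+|a|+r},
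$$
respectively. These are finite filtrations by subcomplexes. The operator $u_i$ lowers $L$ by two, and $u_i\theta_i$ lowers it by one. In particular $D=d$ on $\gr^LA$.

By the description of the filtrations in \ref{local}, $\gr^LA$ is locally the direct sum of the complexes $u^ae_I\wedge\Omega^{\cdot}_{Y_I}$ for which $I$ has more than $a_i$ elements in each $J_i$. In other words, Poincar\'e residues give an isomorphism, compatible with the $u_i$,
\begin{equation}\label{e:gr}
\gr^LA[r]\simeq\bigoplus_m R_m\otimes\pi_*(\ep\otimes\Omega^{\cdot}_{Y_m})[-|m|].
\end{equation}
The summand belonging to $u^a\in R_m$ lies in $\gr^L_k$ for $k=|m|-2|a|$.
\end{para}

\begin{lem}\label{l:deg}
The spectral sequence of $(R\Gamma(X,A),L)$ degenerates at $E_2$.
\end{lem}

\begin{proof}
The weight spectral sequence of a real cohomological mixed Hodge complex degenerates at $E_2$ (\cite[Scholie (8.1.9)]{D1}). We show that $(A[r],L,F)$ underlies such a complex.

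For a connected component $Y$ of some $Y_m$, put $G_Y=\pi_*(\ep_{\bC}|_Y)[\dim Y]$. The map $Y\to\pi(Y)$ is finite and birational, so $G_Y$ is a simple perverse sheaf. Different $Y$ give different supports. By \eqref{e:gr}, $\gr^LA[n+r]\simeq\bigoplus_YR_m\otimes G_Y$. Hence $A[n+r]$ is perverse, and $L$ is a filtration by perverse subsheaves. Hard Lefschetz for the rings $R_m$ shows that $L=W(\sum u_i)$. By Lemma \ref{l:comp} (2), $L$ is therefore the complexification of the filtration $W(\sum\partial_i)$ of the real perverse sheaf $\Psi[n]$.

Using mapping cylinders, represent this real filtration by subcomplexes $L_k\Psi$. Represent the isomorphisms $L_k\Psi_{\bC}\simeq L_kA[r]$ by maps into a filtered injective resolution of $A[r]$. Homotopies into injective sheaves extend, so these maps can be chosen compatibly, by induction on $k$. This gives $(\Psi,L)_{\bC}\simeq(A[r],L)$ in the filtered derived category.

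It remains to check the graded pieces. The summand of \eqref{e:gr} belonging to $u^a\in R_m$ has $q$-th cohomology $\coh^{q-|m|}(Y_m,\ep_{\bC})$, and on this summand $F^p$ is the usual $F^{p+|a|-|m|}$. So its spectral sequence for $F$ degenerates at $E_1$. For the real structure given by $\ep$, we obtain a Hodge structure of weight
$$q-|m|+2(|m|-|a|)=q+k,$$
as required. The conjugation given by $\Psi$ differs from the one given by $\ep$ by an automorphism of the perverse sheaf $\gr_k^LA[n+r]$. By Schur's lemma, such an automorphism consists, for each $Y$, of a constant matrix acting on the monomials $u^a$ with $2|a|=|m|-k$. It therefore preserves $F$ on cohomology. So the two conjugations give the same $\overline F$.
\end{proof}

\begin{para}
Consider the projective manifold
$$P=\coprod_m\ \bP^{m_1}\times\dots\times\bP^{m_r}\times Y_m ,$$
all of whose components have dimension $n$. Put
$$E=\coh^*(P,\ep)=\bigoplus_mR_m\otimes\coh^*(Y_m,\ep).$$
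By \eqref{e:gr}, $E_{\bC}$ is the total $E_1$-term of the spectral sequence. The metric of $\ep$ defines the intersection form $\int_P\alpha\wedge\beta$ on $E$.

Let $Y_{m,i}$ be the manifold of triples $(x,I,j)$ with $(x,I)\in Y_m$ and $j\in J_i\smallsetminus I$. Sending a triple to $(x,I)$ and to $(x,I\cup\{j\})$ gives maps
$$Y_m\xleftarrow{\ \iota\ }Y_{m,i}\xrightarrow{\ \phi\ }Y_{m+1_i}.$$
Here $\phi$ is a finite covering, and $\coprod_iY_{m,i}$ is the normalization of a normal crossing divisor $\partial Y_m$ in $Y_m$. We identify $\iota^*\ep$ with $\phi^*\ep$ by the isometry $e_I\mapsto e_j\wedge e_I$. Define $\delta\colon E\to E$ to have the components
$$
u_i\otimes\phi_*\iota^*\colon\ R_m\otimes\coh^*(Y_m,\ep)\to R_{m+1_i}\otimes\coh^*(Y_{m+1_i},\ep).
$$
The map $u_i\colon R_m\to R_{m+1_i}$ is the Gysin map of a hyperplane, so its transpose is the projection $\mathrm{pr}\colon R_{m+1_i}\to R_m$. Hence the transpose ${}^t\delta$ of $\delta$ for the intersection form has the components $\mathrm{pr}\otimes\iota_*\phi^*$, where $\iota_*$ is the Gysin map. Both $\delta$ and ${}^t\delta$ have Hodge type $(1,1)$ on $\coh^*(P,\ep)$.
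\end{para}

\begin{lem}\label{l:d1}
We have $d_1=\delta+\kappa\,{}^t\delta$.
\end{lem}

\begin{proof}
We compute hypercohomology by Godement resolutions, and multiply the Godement differential by $(-1)^p$ on $p$-forms. Then it anticommutes with left multiplication by a closed $1$-form, just as $d$ does.

Since $D=d+\sum u_i\theta_i$, the map $d_1$ is the sum of the map induced by $\sum u_i\theta_i$ and the connecting map for $d$. On $\gr^W$ we have
$$\theta_i(e_I\wedge\alpha)=\sum_{j\in J_i\smallsetminus I}e_j\wedge e_I\wedge\alpha|_{Y_{I\cup\{j\}}},$$
so the first map is $\delta$.

The second map preserves $u^a$. Its component with target $u^a\otimes\coh^*(Y_m,\ep_{\bC})$ is present only if $u^a\ne0$ in $R_m$. In that case the Poincar\'e residue along $Y_m$, given by $e_I\wedge\eta\mapsto e_I\otimes\eta|_{Y_I}$, is defined on $\omega/\sum W^i_{a_i}$. It reduces the computation to the connecting map of the residue sequence
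$$
0\to\Omega^{\cdot}_{Y_m}\to W_1\Omega^{\cdot}_{Y_m}(\log\partial Y_m)\to\bigoplus_i\iota_*\Omega^{\cdot}_{Y_{m,i}}[-1]\to0
$$
tensored with $\ep$. By Stokes' formula on the complement of a tube around $\partial Y_m$, this connecting map sends the class of $e_j\wedge\alpha$ to $\kappa\,\iota_*\alpha$, in every degree. No further sign appears, because
$$
d(e_j\wedge e_I\wedge\alpha)=(-1)^{\#I}d(e_I\wedge e_j\wedge\alpha)=e_I\wedge d(e_j\wedge\alpha).
$$
So the second map has the components $\kappa\,\mathrm{pr}\otimes\iota_*\phi^*$.
\end{proof}

\begin{lem}\label{l:lef}
Let $\nu=\sum c_iu_i$ with all $c_i>0$. For $k\ge0$, the map $\nu^k$ is an isomorphism from the part of $E_2$ of $L$-degree $k$ to the part of $L$-degree $-k$.
\end{lem}

\begin{proof}
Put $T=\delta+{}^t\delta$, and choose $\lambda$ with $\lambda^2=\kappa$. Multiplication by $\lambda^{|m|}$ on the $m$-th summand of $E_{\bC}$ commutes with $\nu$ and conjugates $d_1$ into $\lambda T$. So $T^2=0$, and we may replace $(E_{\bC},d_1)$ by $(E,T)$.

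Let $\ell$ be the pullback to $P$ of an ample class on $X$. Then $\ell+\nu$ is a K\"ahler class. Hard Lefschetz on $\coh^*(Y_m,\ep)$ and on $R_m$ gives two commuting actions of $\mathfrak{sl}_2$ on $E$, with raising operators $\ell,\nu$ and lowering operators $\Lambda_\ell,\Lambda_\nu$. Their weights on $u^a\otimes\coh^j(Y_m,\ep)$ are
$$j-n+|m|\qquad\text{and}\qquad 2|a|-|m| .$$
The second weight is minus the $L$-degree. Both $\delta$ and ${}^t\delta$ commute with $\ell$ and $\nu$, and raise each weight by one. So $T\in\operatorname{End}E$ is a highest weight vector of weight $(1,1)$.

Let $w=e^{\ell+\nu}e^{-\Lambda_\ell-\Lambda_\nu}e^{\ell+\nu}$, the product of the two Weyl elements. Weil's formula (\cite[Proposition 1.2.31]{H}) says that the Hodge star of $P$ is $*=(-1)^{j(j+1)/2}Cw$ on $\coh^j(P,\ep)$, where $C$ is the Weil operator. Now $T$ is its own transpose, has degree two and commutes with $C$. So its adjoint for the positive definite form $\int_P\alpha\wedge*\beta$ is
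$$
T^*=*^{-1}\,T\,*=-w^{-1}Tw=-[\Lambda_\ell,[\Lambda_\nu,T]].
$$
The last equality is the action of the Weyl element on a highest weight vector of weight $(1,1)$. It follows that $[\nu,T^*]=-[\Lambda_\ell,T]$. Hence the Laplacian $\Delta=TT^*+T^*T$ satisfies
$$
[\nu,\Delta]=-T[\Lambda_\ell,T]-[\Lambda_\ell,T]T=-[\Lambda_\ell,T^2]=0 .
$$
Also $\Delta$ preserves the $L$-degree. On $E$, the map $\nu^k$ is an isomorphism from $L$-degree $k$ to $L$-degree $-k$. Since it commutes with $\Delta$, the same is true on $\Ker\Delta\simeq\Ker T/\operatorname{Im}T$.
\end{proof}

\begin{para}
By Lemma \ref{l:comp}, $H_{\bC}\simeq\coh^q(X,A[r])$, and $N(c)$ corresponds to $\kappa\nu$. So $L$ induces a filtration on $H_{\bC}$ which $N(c)$ lowers by two. By Lemmas \ref{l:deg} and \ref{l:lef}, the map $N(c)^k\colon\gr^L_kH_{\bC}\to\gr^L_{-k}H_{\bC}$ is an isomorphism for all $k\ge0$ and $c\in(\bR_{>0})^r$. Thus $W(N(c))_{\bC}=L$ for every such $c$. This proves Proposition \ref{p:const}, and with it Theorem \ref{t:main}. \qed
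\end{para}

\end{document}
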